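\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\CnZn}{[\mathbb{C}^n/\mathbb{Z}_n]}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}

\begin{document}

\title[Holomorphic anomaly equations for $\CnZn$]{A short proof of the holomorphic anomaly equations for $[\mathbb{C}^n/\mathbb{Z}_n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

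\begin{abstract}
We give a short proof of the theorem of Genlik and Tseng that the Gromov-Witten potentials of $\CnZn$, $n\geq 3$, are finitely generated and satisfy holomorphic anomaly equations. The Picard-Fuchs operator is a product of first order operators. Division by these factors gives both the relations among the generators and the derivative of the $R$-matrix. Polynomiality of the first row of the $R$-matrix follows from its regularity at the orbifold point.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix $n\geq 3$, and let $\mathbb{Z}_n$ act on $\CC^n$ through scalar multiplication by $n$-th roots of unity. The torus $\mathrm{T}=(\CC^*)^n$ acts on the stack $\CnZn$ with weights $\lambda_0,\ldots,\lambda_{n-1}$. The equivariant Chen-Ruan cohomology has a basis $\phi_0,\ldots,\phi_{n-1}$, where $\phi_k$ is the unit of the sector of age $k$. We read the index $k$ modulo $n$. For $2g-2+m>0$, consider the Gromov-Witten potentials
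\begin{equation*}
\cF_{g,m}(\phi_{c_1},\ldots,\phi_{c_m})=\sum_{d\geq 0}\frac{\Theta^d}{d!}\big\langle \phi_{c_1},\ldots,\phi_{c_m},\underbrace{\phi_1,\ldots,\phi_1}_{d}\big\rangle_{g,m+d}^{\CnZn},\qquad \cF_g=\cF_{g,0}.
\end{equation*}
As in \cite{gt}, we specialize the $\lambda_i$ to the $n$-th roots of $1$ for odd $n$, and to the $n$-th roots of $-1$ for even $n$. In both cases
\begin{equation}\label{eq:spec}
\prod_{i=0}^{n-1}(\lambda_i+t)=1+t^n.
\end{equation}
The Poincar\'e pairing $\eta(\phi_i,\phi_j)$ is then $1/n$ if $n$ divides $i+j$, and $0$ otherwise.

Holomorphic anomaly equations originate in the work of Bershadsky, Cecotti, Ooguri and Vafa on Calabi-Yau threefolds \cite{bcov}, and their polynomial form is due to Yamaguchi and Yau \cite{yy}. Lho and Pandharipande proved them for $K\mathbb{P}^2$ and $[\mathbb{C}^3/\mathbb{Z}_3]$ \cite{lp1,lp2}. Genlik and Tseng found and proved the equations for $\CnZn$, first for $n=5$ \cite{gt5} and then for all $n$ \cite{gt}. We give a simpler proof of the main theorem of \cite{gt}.

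The theorem is stated in the mirror coordinate $x$. Put $D=x\frac{d}{dx}$, let $C_1,C_2,\ldots$ be the series defined in \eqref{eq:C} below, and set
\begin{equation*}
L=x\big(1-(-x/n)^n\big)^{-1/n},\qquad K_i=C_1\cdots C_i,\qquad A_i=\frac1L\Big(i\frac{DL}{L}-\frac{DK_i}{K_i}\Big),
\end{equation*}
with $K_0=1$. Throughout, $r=\lfloor\frac{n-1}{2}\rfloor$. The generators are\footnote{For $n=2s+1$, the list printed in \cite{gt} runs up to $D^{n-s+1}A_{s-1}$. The bound proved there, which we use, is $D^{n-s-1}A_{s-1}$.}
\begin{equation*}
\mathfrak{S}_n=\{D^jA_i : 1\leq i<r,\ 0\leq j\leq n-2-i\}\cup\{A_r\},\qquad \mathfrak{C}_n=\{C_1,\ldots,C_{n-1}\}.
\end{equation*}

\begin{thm*}[Genlik-Tseng \cite{gt}]\hfill
\begin{enumerate}
\item (=Corollary \ref{cor:fg}) For $2g-2+m>0$,
\begin{equation*}
\cF_{g,m}(\phi_{c_1},\ldots,\phi_{c_m})\in\CC[L^{\pm1}][\mathfrak{S}_n][\mathfrak{C}_n].
\end{equation*}
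\item (=Theorem \ref{thm:hae}, $n$ odd) If $n=2s+1\geq 3$ and $g\geq 2$, then
\begin{equation*}
\frac{C_{s+1}}{(2s+1)L}\frac{\partial\cF_g}{\partial A_s}=\frac12\cF_{g-1,2}(\phi_s,\phi_s)+\frac12\sum_{k=1}^{g-1}\cF_{g-k,1}(\phi_s)\cF_{k,1}(\phi_s).
\end{equation*}
\item (=Theorem \ref{thm:hae}, $n$ even) If $n=2s\geq 4$ and $g\geq 2$, then
\begin{equation*}
\frac{C_{s+1}}{2sL}\frac{\partial\cF_g}{\partial A_{s-1}}=\cF_{g-1,2}(\phi_{s-1},\phi_s)+\sum_{k=1}^{g-1}\cF_{g-k,1}(\phi_{s-1})\cF_{k,1}(\phi_s).
\end{equation*}
\end{enumerate}
\end{thm*}

The partial derivatives have the same meaning as in \cite{gt}. The elements of $\mathfrak{S}_n$ are treated as free variables, the potentials are lifted to polynomials in them, and (2) and (3) are identities between these lifts. The lifts are constructed in Section \ref{sec:hae}.

We keep the framework of \cite{lp2,gt}: write the potentials as Givental-Teleman graph sums and differentiate the edges. Apart from the axioms of Gromov-Witten theory, we quote only the mirror theorem and the Givental-Teleman theorem, on which \cite{gt} also relies. No result of \cite{gt} or of Zagier-Zinger \cite{zz} is assumed. The three technical parts of \cite{gt} are replaced as follows.
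\begin{itemize}
\item \emph{The first row of the $R$-matrix is polynomial in $L$.} In \cite[Appendices A, B]{gt}, which adapt \cite{zz}, this is derived from an explicit expansion of the Picard-Fuchs operator and identities for Stirling numbers. The effort goes into excluding poles and logarithms at $L=0$. But $L=0$ is a semisimple point, so the $R$-matrix is regular there. What remains is a short induction (Proposition \ref{prop:row}).
\item \emph{The generators give a ring closed under $D$.} Division with remainder of differential operators replaces the explicit formulas of \cite[Section 2]{gt}. The relation for $DA_r$ is read off from a single factor $M$ of the Picard-Fuchs operator, of order two or three (Propositions \ref{prop:ring} and \ref{prop:riccati}).
\item \emph{Only one or two rows of the $R$-matrix depend on $A_r$.} The cancellations computed in \cite[Section 3.1]{gt} are replaced by the fact that $M$ does not involve $A_r$ (Lemma \ref{lem:key}).
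\end{itemize}
Section \ref{sec:zero} treats the genus zero theory and the $R$-matrix, Section \ref{sec:rings} the rings, and Section \ref{sec:hae} the graph sums.

Several ingredients have earlier sources. The identities for the $C_i$ are analogues of those in \cite{zz}. They appear in \cite{gt} together with the factorization of the Picard-Fuchs operator, and Proposition \ref{prop:birkhoff} rearranges the arguments there so that the product formula becomes a consequence of the factorization. The passage from first order factors to a Riccati equation is the classical Miura transformation, see \cite{ds}. The step of cancelling a factor $DL$ from an asymptotic recursion, used in Proposition \ref{prop:row}, also occurs in the work of D\"anzer and Schuler on the standard flop \cite[Section 2]{dsch}, where it is carried out in a ring containing $\log L$.

\section{Genus zero theory}\label{sec:zero}

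\subsection{Mirror theorem}
Let $\bullet$ be the quantum product at $\Theta\phi_1$, let $\{\phi^i\}$ be the basis dual to $\{\phi_i\}$, and define
\begin{equation*}
\mathbb{S}(\gamma)=\gamma+\sum_{i=0}^{n-1}\sum_{d\geq1}\frac{\Theta^d}{d!}\Big\langle\frac{\phi_i}{z-\psi},\gamma,\phi_1,\ldots,\phi_1\Big\rangle_{0,2+d}^{\CnZn}\phi^i.
\end{equation*}
We extend $\mathbb{S}$, $\eta$ and $\cF_{g,m}$ linearly over $\CC[\![\Theta]\!]$. By the string equation, $z\mathbb{S}(\phi_0)$ is the $J$-function at $\Theta\phi_1$. The topological recursion relation gives
\begin{equation}\label{eq:qde}
z\frac{d}{d\Theta}\mathbb{S}(\phi_i)=\mathbb{S}(\phi_1\bullet\phi_i).
\end{equation}

Under \eqref{eq:spec}, the $I$-function is
\begin{equation}\label{eq:I}
I(x,z)=\sum_{k\geq0}\frac{x^k}{z^kk!}\prod_{\substack{0\leq b<k/n\\ b-k/n\in\mathbb{Z}}}\big(1+(-bz)^n\big)\,\phi_k=\sum_{k\geq0}\frac{I_k(x)}{z^k}\phi_k.
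\end{equation}
The second expression, which defines the $I_k$, is obtained by multiplying out the $\lfloor k/n\rfloor$ factors. It shows that $I_0=1$ and $I_k=x^k/k!+O(x^{k+1})$.

\begin{thm}[{Coates-Corti-Iritani-Tseng \cite[Theorem 4.8]{ccit}}]\label{thm:mirror}
The family $-zI(x,-z)$ lies on the Lagrangian cone of $\CnZn$. Since $zI=z\phi_0+I_1\phi_1+O(z^{-1})$, this means that $\mathbb{S}(\phi_0)=I(x,z)$ for $\Theta=I_1(x)$.
\end{thm}

From now on $\Theta=I_1(x)$. Both $\Theta$ and $L$ are $x+O(x^2)$, so $\CC[\![\Theta]\!]=\CC[\![x]\!]=\CC[\![L]\!]$.

\subsection{Birkhoff factorization}
In the first sum of \eqref{eq:I}, replacing $k$ by $k+n$ multiplies the coefficient of $x^k/k!$ by $z^{-n}+(-k/n)^n$. This gives the Picard-Fuchs equation
\begin{equation}\label{eq:PF}
QI=z^{-n}I,\qquad Q=\frac{d^n}{dx^n}-\Big(-\frac Dn\Big)^n.
\end{equation}
For $i\geq1$, define recursively
\begin{equation}\label{eq:C}
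C_i=D\fL_{i-1}\cdots\fL_1I_i,\qquad \fL_i=C_i^{-1}D.
\end{equation}
In particular $C_1=D\Theta$. By induction on $i$, we have $C_i=x+O(x^2)$, and $\fL_i\cdots\fL_1I_k$ is $0$ for $k<i$, is $1$ for $k=i$, and has leading term $x^{k-i}/(k-i)!$ for $k>i$. Therefore
\begin{equation*}
S_i:=z^i\fL_i\cdots\fL_1I=\phi_i+O(z^{-1}).
\end{equation*}

\begin{prop}\label{prop:birkhoff}
For $1\leq i\leq n$, we have $C_1\phi_1\bullet\phi_{i-1}=C_i\phi_i$. Moreover, $Q=\fL_n\cdots\fL_1$ and
\begin{equation}\label{eq:Crel}
C_i=C_{n+1-i},\qquad C_1\cdots C_n=L^n.
\end{equation}
\end{prop}

\begin{proof}
Theorem \ref{thm:mirror} says that $\mathbb{S}(\phi_0)=S_0$. If $\mathbb{S}(\phi_{i-1})=S_{i-1}$, then \eqref{eq:qde} gives
\begin{equation*}
\mathbb{S}(C_1\phi_1\bullet\phi_{i-1})=zDS_{i-1}=C_iS_i.
\end{equation*}
The coefficient of $z^0$ is $C_1\phi_1\bullet\phi_{i-1}=C_i\phi_i$, and hence $\mathbb{S}(\phi_i)=S_i$. This proves the first claim by induction. The equality $\eta(\phi_1\bullet\phi_{i-1},\phi_{n-i})=\eta(\phi_{i-1},\phi_1\bullet\phi_{n-i})$ now reads $C_i=C_{n+1-i}$.

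Since $\phi_n=\phi_0$, we have $S_n=I$. By \eqref{eq:PF}, the operator $Q-\fL_n\cdots\fL_1$ kills $I$, and so it kills every $I_k$. These are infinitely many linearly independent series, so the operator is zero. Its coefficient of $D^n$ gives $K_n^{-1}=x^{-n}-(-n)^{-n}=L^{-n}$.
\end{proof}

\subsection{The Picard-Fuchs operator}
Applying $D$ to $L^{-n}=x^{-n}-(-n)^{-n}$, we get
\begin{equation*}
Y:=\frac{DL}{L}=\frac{L^n}{x^n}=1+\Big(-\frac Ln\Big)^n.
\end{equation*}
We shall work with the ring and the derivation
\begin{equation*}
\Lambda=\CC[L^{\pm1}],\qquad \delta=\frac1LD=Y\frac{d}{dL}.
\end{equation*}
Note that $\delta\Lambda\subset Y\Lambda$. For a ring $B$ stable under $\delta$, we denote by $B[\delta]$ the ring of differential operators $\sum_k b_k\delta^k$ with $b_k\in B$. Coefficients are always written on the left.

For $0\leq i\leq n$, put $y_i=K_i/L^i\in1+x\CC[\![x]\!]$. By the definition of $A_i$, we have $(\delta+A_i)y_i=0$. By \eqref{eq:Crel},
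\begin{equation}\label{eq:sym}
y_0=y_n=1,\qquad y_iy_{n-i}=1,\qquad A_0=0,\qquad A_{n-i}=-A_i.
\end{equation}
In particular $A_{n/2}=0$ for even $n$. As operators, $y_{i+1}\fL_{i+1}=y_i\delta=(\delta+A_i)\circ y_i$. Hence
\begin{equation}\label{eq:Qi}
Q_i:=(\delta+A_{i-1})\cdots(\delta+A_1)(\delta+A_0)
\end{equation}
equals $y_i\fL_i\cdots\fL_1$. Here $Q_0=1$, and Proposition \ref{prop:birkhoff} gives $Q_n=Q$.

\begin{lem}\label{lem:shape}
We have $Q=\delta^n+Y\sum_{k=0}^{n-2}q_k\delta^k$ with $q_k\in\Lambda$.
\end{lem}

\begin{proof}
Write $x^n\frac{d^n}{dx^n}=D(D-1)\cdots(D-n+1)=D^n+f(D)$, where $f$ has constant coefficients. Since $x^{-n}=YL^{-n}$, we obtain $Q=L^{-n}\big(D^n+Yf(D)\big)$. From $D=L\delta$ and $\delta\Lambda\subset Y\Lambda$, we get $D^n\equiv L^n\delta^n$ modulo $Y\Lambda[\delta]$. So $Q-\delta^n\in Y\Lambda[\delta]$. Finally, $Q=Q_n$ is monic of order $n$, and its coefficient of $\delta^{n-1}$ is $A_0+\cdots+A_{n-1}$, which vanishes by \eqref{eq:sym}.
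\end{proof}

\subsection{Frobenius structure}
Put $\tphi_i=y_i\phi_i$. By Proposition \ref{prop:birkhoff}, we have $\tphi_1\bullet\tphi_i=\tphi_{i+1}$ for $0\leq i<n$, and $\tphi_n=\phi_0$. The quantum cohomology is therefore the group algebra of $\mathbb{Z}_n$ over $\CC[\![x]\!]$. It is semisimple, also at $x=0$. Its primitive idempotents are indexed by the $n$-th roots of unity $\xi$:
\begin{equation*}
e_\xi=\frac1n\sum_{i=0}^{n-1}\xi^{-i}\tphi_i,\qquad \tphi_1\bullet e_\xi=\xi e_\xi,\qquad \eta(e_\xi,e_\xi)=\eta(e_\xi,\phi_0)=\frac1{n^2}.
\end{equation*}

We use the classification of semisimple cohomological field theories (CohFTs) in the following form, which needs no Euler field. See also \cite[Sections 1, 2]{pt} and \cite[Section 5]{zong}.

\begin{thm}[Givental \cite{giv}, Teleman \cite{tel}]\label{thm:GT}
Let $\Omega$ be a semisimple CohFT with unit on a complex vector space $(H,\eta)$, and let $\phi\in H$. Let $\Omega^\Theta$ be the formal shift of $\Omega$ by $\Theta\phi$, with product $\bullet$, topological part $\omega$, and normalized idempotents $\widetilde e_\alpha\in H[\![\Theta]\!]$. Choose $u_\alpha$ with $\phi\bullet\widetilde e_\alpha=\frac{du_\alpha}{d\Theta}\widetilde e_\alpha$. Then there is
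\begin{equation*}
R(z)\in\mathrm{Id}+z\,\mathrm{End}(H)[\![\Theta]\!][\![z]\!],\qquad R(z)R(-z)^*=\mathrm{Id},
\end{equation*}
such that $\Omega^\Theta=R.\omega$, and such that each $\sigma=e^{u_\alpha/z}R(z)\widetilde e_\alpha$ is a formal solution of $z\frac{d\sigma}{d\Theta}=\phi\bullet\sigma$.
\end{thm}

Here $R.\omega$ is the unit-preserving action of \cite[Definition 2.13]{ppz}, written out in Section \ref{sec:graphs}. The Gromov-Witten classes of $\CnZn$ are Laurent polynomials in the $\lambda_i$, so they specialize under \eqref{eq:spec} to a CohFT over $\CC$. We apply the theorem to this CohFT with $\phi=\phi_1$. Then $\cF_{g,m}$ is the integral of $\Omega^\Theta_{g,m}$ over $\Mbar_{g,m}$.

For $0\leq i\leq n$, define the matrix entries
\begin{equation*}
P_{i,\xi}(z)=n^2\,\eta\big(\tphi_i,R(z)e_\xi\big)\in\CC[\![L]\!][\![z]\!].
\end{equation*}
For an operator $U=\sum_kb_k\delta^k$, write $U^\xi=\sum_kb_k(\delta+\xi/z)^k$.

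\begin{lem}\label{lem:flat}
For $0\leq i\leq n$, we have
\begin{equation}\label{eq:flat}
P_{i,\xi}=z^iQ_i^\xi P_{0,\xi}.
\end{equation}
\end{lem}

\begin{proof}
Since $\delta=y_1\frac{d}{d\Theta}$, we have $\delta u_\xi=\xi$, so $U^\xi=e^{-u_\xi/z}\circ U\circ e^{u_\xi/z}$. The norm of $e_\xi$ is constant, so $\sigma=e^{u_\xi/z}R(z)e_\xi$ satisfies $z\delta\sigma=\tphi_1\bullet\sigma$. Together with $\delta y_i=-A_iy_i$, this gives
\begin{equation*}
z(\delta+A_i)\,\eta(\tphi_i,\sigma)=\eta(\tphi_i,\tphi_1\bullet\sigma)=\eta(\tphi_{i+1},\sigma).
\end{equation*}
Hence $\eta(\tphi_i,\sigma)=z^iQ_i\,\eta(\phi_0,\sigma)$, which is \eqref{eq:flat}.
\end{proof}

\begin{prop}\label{prop:row}
The coefficients of $P_{0,\xi}(z)=\sum_{l\geq0}p_lz^l$ lie in $\CC[L]$.
\end{prop}

\begin{proof}
Take $i=n$ in \eqref{eq:flat}. Since $P_{n,\xi}=P_{0,\xi}$, Lemma \ref{lem:shape} gives
\begin{equation*}
\big((\xi+z\delta)^n-1\big)P_{0,\xi}=-Y\sum_{k=0}^{n-2}q_kz^{n-k}(\xi+z\delta)^kP_{0,\xi}.
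\end{equation*}
We have $p_0=1$. Assume that $p_0,\ldots,p_{l-1}\in\CC[L]$, and compare the coefficients of $z^{l+1}$. On the right, only $p_0,\ldots,p_{l-1}$ occur because $n-k\geq2$, so the coefficient lies in $Y\Lambda$. On the left, since $\xi^n=1$, it is
\begin{equation*}
n\xi^{n-1}\delta p_l+\sum_{j=2}^{l+1}\binom nj\xi^{n-j}\delta^jp_{l+1-j}.
\end{equation*}
The sum over $j$ lies in $\delta\Lambda\subset Y\Lambda$. Thus $\delta p_l\in Y\Lambda$, that is, $dp_l/dL\in\Lambda$. But $p_l$ is a power series in $L$. So $dp_l/dL\in\Lambda\cap\CC[\![L]\!]=\CC[L]$, and $p_l\in\CC[L]$.
\end{proof}

\section{Rings of functions}\label{sec:rings}

The operator $Q$ has coefficients in $\Lambda$, while its factors involve the $A_i$. All the relations we need come from this fact.

\subsection{Preparations}

\begin{lem}\label{lem:div}
Let $B\subset\CC(\!(x)\!)$ be a subring stable under $\delta$, and let $U,V\in\CC(\!(x)\!)[\delta]$ be monic. If $UV$ and one of $U,V$ lie in $B[\delta]$, then so does the other.
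\end{lem}

\begin{proof}
Suppose that $V\in B[\delta]$. As $V$ is monic, we can divide in $B[\delta]$ and write $UV=U'V+V'$, where $V'$ has smaller order than $V$. Then $(U-U')V=V'$ forces $U=U'$. If $U\in B[\delta]$, divide on the other side.
\end{proof}

\subsection{Generators and relations}
For $0\leq i<r$, define the ring of series
\begin{equation*}
B_i=\Lambda[D^jA_l : 1\leq l\leq i,\ 0\leq j\leq n-2-l]\subset\CC(\!(x)\!).
\end{equation*}
Replacing $D$ by $\delta$ gives the same ring, because $D=L\delta$ and $L$ is a unit of the $\delta$-stable ring $\Lambda$. The last ring $B_{r-1}$ is generated over $\Lambda$ by $\mathfrak{S}_n\setminus\{A_r\}$.

\begin{prop}\label{prop:ring}
Each $B_i$ is stable under $\delta$.
\end{prop}

\begin{proof}
This holds for $B_0=\Lambda$. Assume it for $B_{i-1}$. We must show that $\delta^{n-1-i}A_i\in B_i$. Write
\begin{equation*}
Q=UQ_i,\qquad U=(\delta+A_{n-1})\cdots(\delta+A_i).
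\end{equation*}
Both $Q$ and $Q_i$ lie in $B_{i-1}[\delta]$, so $U$ does too, by Lemma \ref{lem:div}. The operator $U$ is monic of order $n-i$, and it kills $y_i$. By induction on $k\geq1$,
\begin{equation*}
y_i^{-1}\delta^ky_i\in-\delta^{k-1}A_i+\mathbb{Z}[A_i,\delta A_i,\ldots,\delta^{k-2}A_i].
\end{equation*}
Hence the equation $y_i^{-1}Uy_i=0$ expresses $\delta^{n-1-i}A_i$ as a polynomial over $B_{i-1}$ in the lower derivatives of $A_i$.
\end{proof}

The remaining generator $A_r$ occurs only in the middle factors of $Q$. By \eqref{eq:sym},
\begin{equation}\label{eq:NMQ}
Q=(\delta-A_1)\cdots(\delta-A_{r-1})\,M\,Q_r,\qquad M=(\delta+A_{n-r})\cdots(\delta+A_r).
\end{equation}
Set
\begin{equation*}
\beta=(n-2r)\,\delta A_r-A_r^2.
\end{equation*}
Multiplying out, we find
\begin{equation}\label{eq:M}
M=\begin{cases}
(\delta-A_r)(\delta+A_r)=\delta^2+\beta & \text{if } n=2r+1,\\[2pt]
(\delta-A_r)\,\delta\,(\delta+A_r)=\delta^3+\beta\delta+\frac12\delta(\beta) & \text{if } n=2r+2.
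\end{cases}
\end{equation}

\begin{prop}\label{prop:riccati}
We have $\beta\in B_{r-1}$.
\end{prop}

\begin{proof}
In \eqref{eq:NMQ}, the operator $Q$ and the factors on both sides of $M$ lie in $B_{r-1}[\delta]$. Two applications of Lemma \ref{lem:div} give $M\in B_{r-1}[\delta]$, and $\beta$ is a coefficient of $M$.
\end{proof}

\section{Holomorphic anomaly equations}\label{sec:hae}

\subsection{The derivative of the $R$-matrix}
Let $\BB$ be the polynomial ring over $\Lambda$ with one free variable for each element of $\mathfrak{S}_n\setminus\{A_r\}$. Adjoining a free variable $A_r$ gives $\FF=\BB[A_r]$. By Propositions \ref{prop:ring} and \ref{prop:riccati}, the derivation $\delta$ of $\Lambda$ extends to a derivation of $\FF$ which commutes with the evaluation map $\FF\to\CC(\!(x)\!)$ and satisfies
\begin{equation}\label{eq:lift}
\delta\BB\subset\BB,\qquad \beta=(n-2r)\,\delta A_r-A_r^2\in\BB.
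\end{equation}
Indeed, it suffices to choose preimages in $\BB$ of the series $\beta$ and of the derivatives of the generators of $B_{r-1}$. Fix any such extension.

Define $A_i\in\FF$ for all $0\leq i\leq n$ by \eqref{eq:sym}, and then $Q_i,M\in\FF[\delta]$ by the same products as before. Identity \eqref{eq:M} holds in any differential $\CC$-algebra, so $M\in\BB[\delta]$. By Proposition \ref{prop:row}, we may regard $P_{0,\xi}$ as an element of $\Lambda[\![z]\!]$. For $0\leq i\leq n-1$, formula \eqref{eq:flat} then defines a lift of $P_{i,\xi}$ to $\FF[\![z]\!]$. We denote lifts by the same symbols as the series they represent.

\begin{lem}\label{lem:key}
For $0\leq i\leq n-1$, we have
\begin{equation*}
\frac{\partial P_{i,\xi}}{\partial A_r}=\begin{cases} zP_{i-1,\xi} & \text{if } r<i\leq n-r,\\ 0 & \text{otherwise.}\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
Each $(\delta+\xi/z)^kP_{0,\xi}$ has coefficients in $\Lambda$. So it is enough to show that differentiating the coefficients of $Q_i$ with respect to $A_r$ gives $Q_{i-1}$ if $r<i\leq n-r$, and $0$ otherwise.

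If $i\leq r$, then $Q_i$ is a product of factors $\delta+A_l$ with $l<r$. If $i>n-r$, it is a product of $M$ and factors $\delta\pm A_l$ with $l<r$. In both cases $Q_i\in\BB[\delta]$. Next,
\begin{equation*}
Q_{r+1}=\delta\circ Q_r+A_rQ_r
\end{equation*}
has derivative $Q_r$. This settles the odd case. For even $n$ there is one more operator,
\begin{equation*}
Q_{r+2}=\delta\circ Q_{r+1}=\delta^2\circ Q_r+A_r\,\delta\circ Q_r+\tfrac12(A_r^2+\beta)Q_r,
\end{equation*}
and its derivative is $\delta\circ Q_r+A_rQ_r=Q_{r+1}$.
\end{proof}

\subsection{Formula for potentials}\label{sec:graphs}
We express all tensors in the basis $\{e_\xi\}$, writing $f=\sum_\xi f_\xi e_\xi$. The formula $\Omega^\Theta=R.\omega$ gives
\begin{equation}\label{eq:graph}
\cF_{g,m}(\tphi_{c_1},\ldots,\tphi_{c_m})=\sum_\Gamma\frac{\Cont_\Gamma}{|\Aut\Gamma|},
\end{equation}
where $\Gamma$ runs over the finitely many stable graphs of genus $g$ with $m$ labeled legs. The term $\Cont_\Gamma$ is the contraction along $\Gamma$ of the following tensors.

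\smallskip
\emph{Legs.} The $a$-th leg carries $\rho_{c_a}(z)$, where, by the symplectic condition,
\begin{equation*}
\rho_i(z):=R(z)^{-1}\tphi_i=\sum_\xi P_{i,\xi}(-z)\,e_\xi\qquad(0\leq i\leq n-1).
\end{equation*}
We also put $\rho_n=\rho_0$.

\smallskip
\emph{Vertices.} A vertex of genus $h$ and valence $l$ carries the multilinear form
\begin{equation*}
(f_1(z),\ldots,f_l(z))\longmapsto\sum_\xi\sum_{k\geq0}\frac{n^{2h-2}}{k!}\int_{\Mbar_{h,l+k}}\prod_{a=1}^{l}f_{a,\xi}(\psi_a)\prod_{a=l+1}^{l+k}T_\xi(\psi_a).
\end{equation*}
Here $n^{2h-2}=\eta(e_\xi,e_\xi)^{1-h}$ and $T_\xi(z)=z\big(1-P_{0,\xi}(-z)\big)=O(z^2)$. For dimension reasons, only finitely many $k$ and finitely many powers of $z$ contribute. By Proposition \ref{prop:row}, this form has coefficients in $\CC[L]$.

\smallskip
\emph{Edges.} An edge carries $(\eta^{-1}-W(z,w))/(z+w)$, where
\begin{equation*}
W(z,w):=\big(R(z)^{-1}\otimes R(w)^{-1}\big)\eta^{-1}=n\sum_{i=0}^{n-1}\rho_i(z)\otimes\rho_{n-i}(w).
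\end{equation*}
The last equality uses $y_iy_{n-i}=1$. The symplectic condition says that $W(z,-z)=\eta^{-1}$. So the edge tensor equals
\begin{equation}\label{eq:E}
E(z,w)=\frac{\frac12W(z,-z)+\frac12W(-w,w)-W(z,w)}{z+w}.
\end{equation}

\smallskip
Now substitute the lifts of the $P_{i,\xi}$ into the expressions for $\rho_i$, $W$ and $E$. The numerator of \eqref{eq:E} vanishes identically at $w=-z$, so $E$ is a power series with coefficients in $\FF$. It is symmetric in the two ends of the edge, because $W$ is. Thus \eqref{eq:graph} defines a lift of $\cF_{g,m}(\tphi_{c_1},\ldots,\tphi_{c_m})$ to $\FF$.

To return to the basis $\{\phi_i\}$, let $\FF[\mathfrak{C}_n]$ be the ring obtained by adjoining $C_1,\ldots,C_{n-1}$ and $C_n=C_1$ to $\FF$, subject to \eqref{eq:Crel}. We have $\phi_0=\tphi_0$ and $\phi_c=y_{n-c}\tphi_c=L^{c-n}K_{n-c}\tphi_c$ for $1\leq c\leq n-1$. Multilinearity therefore gives the following.

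\begin{cor}\label{cor:fg}
For $2g-2+m>0$, formula \eqref{eq:graph} lifts $\cF_{g,m}(\phi_{c_1},\ldots,\phi_{c_m})$ to $\FF[\mathfrak{C}_n]$. In particular, this potential lies in $\CC[L^{\pm1}][\mathfrak{S}_n][\mathfrak{C}_n]$. \qed
\end{cor}

\begin{rem}
This construction includes the lift used in \cite[Section 3.1]{gt}. The elimination rules there define a derivation satisfying \eqref{eq:lift}. The modified flatness equations there are \eqref{eq:flat}, with $\sum_k\widetilde P^k_{\mathrm{Inv}(i),j}z^k=\xi^{-i}P_{i,\xi}(\xi z)$ for $\xi=e^{2\pi\sqrt{-1}j/n}$. The edge term of \cite[Proposition 3.3]{gt} is written for an ordering of the two ends of the edge, and \eqref{eq:E} is its average over both orderings.
\end{rem}

\begin{lem}\label{lem:edge}
We have
\begin{equation*}
\frac{\partial E}{\partial A_r}(z,w)=n\sum_{i=r}^{n-1-r}\rho_i(z)\otimes\rho_{n-1-i}(w).
\end{equation*}
\end{lem}

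\begin{proof}
By Lemma \ref{lem:key}, the derivative of $\rho_i(z)$ is $-z\rho_{i-1}(z)$ if $r<i\leq n-r$, and $0$ otherwise. Hence
\begin{align*}
\frac{\partial W}{\partial A_r}(z,w)&=-n\sum_{i=r+1}^{n-r}\big(z\,\rho_{i-1}(z)\otimes\rho_{n-i}(w)+w\,\rho_{n-i}(z)\otimes\rho_{i-1}(w)\big)\\
&=-n(z+w)\sum_{i=r}^{n-1-r}\rho_i(z)\otimes\rho_{n-1-i}(w).
\end{align*}
In particular, $W(z,-z)$ and $W(-w,w)$ do not depend on $A_r$. The claim follows from \eqref{eq:E}.
\end{proof}

\subsection{Holomorphic anomaly equations}
One formula covers both parities of $n$.

\begin{thm}\label{thm:hae}
Let $n\geq3$, $s=\lfloor n/2\rfloor$ and $g\geq2$. In the subring $\FF[C_{s+1}]$ of $\FF[\mathfrak{C}_n]$, we have
\begin{equation*}
\frac{C_{s+1}}{nL}\frac{\partial\cF_g}{\partial A_r}=\frac12\sum_{i=r}^{n-1-r}\Big(\cF_{g-1,2}(\phi_i,\phi_{n-1-i})+\sum_{k=1}^{g-1}\cF_{g-k,1}(\phi_i)\,\cF_{k,1}(\phi_{n-1-i})\Big).
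\end{equation*}
\end{thm}

\begin{proof}
Differentiate \eqref{eq:graph} with $m=0$. There are no legs, and the vertex forms do not involve $A_r$. So the derivative of $\Cont_\Gamma$ is a sum over the edges of $\Gamma$, or half a sum over its oriented edges $\vec e$. Grouping oriented edges into orbits of $\Aut\Gamma$, we get
\begin{equation*}
\frac{\partial\cF_g}{\partial A_r}=\frac12\sum_{(\Gamma,\vec e\,)}\frac{\Cont_{\Gamma,\vec e}}{|\Aut(\Gamma,\vec e\,)|}.
\end{equation*}
The sum is over isomorphism classes of pairs, and $\Cont_{\Gamma,\vec e}$ is $\Cont_\Gamma$ with $\partial E/\partial A_r$ in place of $E$ on $\vec e$.

Cut $\vec e$ into a first and a second leg. The result is either a stable graph of genus $g-1$ with two labeled legs, or an ordered pair of stable graphs with one leg each, of genera $g-k$ and $k$. In the second case, stability forces $1\leq k\leq g-1$. Gluing the two legs is inverse to cutting, so cutting is a bijection on isomorphism classes and preserves automorphism groups. By Lemma \ref{lem:edge}, the tensor on $\vec e$ is $n$ times the sum over $i$ of the leg tensors of $\tphi_i$ and $\tphi_{n-1-i}$. Applying \eqref{eq:graph} to the cut graphs, we obtain the identity
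\begin{equation*}
\frac{\partial\cF_g}{\partial A_r}=\frac n2\sum_{i=r}^{n-1-r}\Big(\cF_{g-1,2}(\tphi_i,\tphi_{n-1-i})+\sum_{k=1}^{g-1}\cF_{g-k,1}(\tphi_i)\,\cF_{k,1}(\tphi_{n-1-i})\Big)
\end{equation*}
in $\FF$. In every term $\{i,n-1-i\}=\{s,n-1-s\}$, so \eqref{eq:sym} gives
\begin{equation*}
y_i\,y_{n-1-i}=\frac{y_s}{y_{s+1}}=\frac{L}{C_{s+1}}.
\end{equation*}
Multiplying the identity by $C_{s+1}/(nL)$ proves the theorem.
\end{proof}

If $n=2s+1$, then $r=s$ and the outer sum has the single term $i=s$. This is part (2) of the Main Theorem. If $n=2s$, then $r=s-1$, and the two terms $i=s-1$ and $i=s$ are equal, as one sees by exchanging the two legs and replacing $k$ by $g-k$. This is part (3).

\end{document}
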